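\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ccote}[Lemma]{}

\newcommand{\pol}{\operatorname{Pol}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\rb}{r_{\rm bend}}
\newcommand{\rh}{r_{\rm Ham}}
\newcommand{\rd}{r_{\rm Diff}}

\title{Tori of maximal dimension for polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp upper bound for the dimension of a torus acting effectively on a polygon space. For a proportion of the length vectors which tends to $1$ with the number of edges, a bending torus attains the bound. For these spaces, the formula of Hausmann and Tolman for bending tori gives the largest dimension of a Hamiltonian torus, and even of a torus of diffeomorphisms.
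\end{abstract}

\section{Introduction}

Fix a set $E=\{1,\dots,n\}$ of \emph{edges} and positive lengths $\lambda=(\lambda_1,\dots,\lambda_n)$. The associated \emph{polygon space} is
$$\pol(\lambda)=\Big\{\rho\in(\bbr^3)^n \Bigm| \sum_i\rho_i=0,\ |\rho_i|=\lambda_i\Big\}\Big/SO_3 .$$
Throughout, $\pol(\lambda)$ is non-empty and no sum $\sum\pm\lambda_i$ vanishes. It is then a closed symplectic manifold of dimension $2(n-3)$ \cite{Kl,KM}.

A subset of $E$ is \emph{lopsided} if one of its edges is longer than its other edges put together. Rotating the edges of such a subset about their sum is a Hamiltonian circle action, called a bending flow. Commuting bending flows generate \emph{bending tori}. Write
$$\rb(\lambda)\le \rh(\lambda)\le \rd(\lambda)$$
for the largest dimension of a bending torus, of a Hamiltonian torus, and of a torus acting smoothly and effectively on $\pol(\lambda)$. Let $N(\lambda)$ be the least number of parts in a partition of $E$ into lopsided subsets. Hausmann and Tolman \cite[Theorem A]{HT} proved that
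\begin{equation}\label{HT}
\rb(\lambda)=n-\max\{3,N(\lambda)\}.
\end{equation}
They also showed that a maximal bending torus of dimension at least $n-5$ is a maximal Hamiltonian torus. This does not determine $\rh$, because, as they found, maximal tori can have different dimensions and need not be conjugate to bending tori. The other published obstructions that we know of concern pentagons \cite{HK2}.

In this paper we bound the dimension of an arbitrary torus, for any number of edges. A subset of $E$ is \emph{long} if its total length exceeds that of its complement. Let $\ell(\lambda)$ be the least cardinality of a long subset. The following is proved in Section \ref{upper}.

\begin{TheoremA}
Let $M$ be a closed orientable manifold whose rational cohomology ring is isomorphic to that of $\pol(\lambda)$. If a torus $T$ acts smoothly and effectively on $M$, then
$$\dim T\le n-\max\{3,\ell(\lambda)\}.$$
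\end{TheoremA}

Thus $\rb=\rh=\rd$ whenever $N(\lambda)=\ell(\lambda)$. In Section \ref{random} we show that this is the typical situation.

\begin{TheoremB}
As $n\to\infty$, the Lebesgue measure of the set of $\lambda\in[0,1]^n$ for which
$$\rb(\lambda)=\rh(\lambda)=\rd(\lambda)=n-\ell(\lambda)$$
tends to $1$. The common value, divided by $n$, tends to $1/\sqrt2$ in probability.
\end{TheoremB}

Section \ref{ex} contains explicit cases. In particular, the regular $(2m+1)$-gon space has $\rd=m$ for $m\ge2$. So it is not diffeomorphic to a toric manifold when $m\ge3$, which settles one of three heptagon spaces left open by Hausmann and Rodriguez \cite{HR}. We do not prove that $\rh=\rb$ for every $\lambda$. In general we determine $n-3-\rh$ only up to a factor of about two (see \ref{gap}).

The proof of Theorem A treats equivariant cohomology as a deformation of the cohomology algebra, an idea of Puppe \cite{Pu}. It also uses the rational function attached to a Gorenstein divisor in the unprojection of Kustin and Miller \cite{KuM,PR}. Theorem B relies on Kahn's form \cite{Kah} of the Frankl--R\"odl--Pippenger theorem.

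\section{Preliminaries - Long subsets and Gorenstein rings}

\begin{Lemma}\label{Nl}
One has $\ell(\lambda)\le N(\lambda)\le 2\ell(\lambda)-1$.
\end{Lemma}

\begin{proof}
In a partition into lopsided subsets, the longest edges of the parts form a long subset. This gives the first inequality.

For the second, let $L$ be long with $|L|=\ell(\lambda)$. Add the edges outside $L$, one at a time, to the first edge of $L$, as long as that edge stays longer than the sum of those added. Set aside as a singleton the first one which does not fit, and continue with the next edge of $L$. If $|L|$ edges were set aside, then $L$ would not be long. So we obtain at most $2|L|-1$ parts.
\end{proof}

Cohomology has complex coefficients, and \emph{we halve all degrees}: a class of degree $k$ lies in $H^{2k}$. Put
$$B=\bbc[x_1,\dots,x_n]/(x_2^2-x_1^2,\dots,x_n^2-x_1^2).$$
This is a reduced complete intersection. It is the coordinate ring of the union of the lines $\bbc v$, for $v\in\{\pm1\}^n$. For $L\subset E$, define $R_L,S_L\in B$ by
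$$\prod_{i\in L}(x_i+y)=S_L+yR_L\quad\hbox{in } B[y]/(y^2-x_1^2).$$
By Hausmann and Knutson \cite[\S 7]{HK1},
\begin{equation}\label{pres}
H^*(\pol(\lambda))=B/I,\qquad I=(R_L\mid L\hbox{ long}).
\end{equation}
Since $R_L$ has degree $|L|-1$, the ideal $I$ is zero in degrees $\le\ell(\lambda)-2$.

For a graded Gorenstein algebra $R$, let $a(R)$ be the degree of its Hilbert series as a rational function. So $a(B)=n-2$ and $a(B/I)=n-3$. We use two standard facts \cite[\S\S 2.3 and 3.6]{BH}.

\medskip\noindent
(G1) Let $J\subset R$ be a homogeneous ideal such that $R/J$ is Gorenstein of dimension $\dim R-1$. Let $J^{-1}$ be the set of $u$ in the total ring of fractions of $R$ with $uJ\subset R$. Then $J^{-1}/R\cong{\rm Ext}^1_R(R/J,R)$ is a free $R/J$-module on one generator, of degree $a(R)-a(R/J)$.

\medskip\noindent
(G2) If $(q_i)$ and $(u_i)$ are homogeneous regular sequences of the same length in a polynomial ring and $q_i=\sum_k m_{ik}u_k$, then the annihilator of $(u_i)$ modulo $(q_i)$ is generated by $\det(m_{ik})$.

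\begin{Lemma}\label{f}
The module $I^{-1}/B$ is generated by the element $f$ of degree $1$ given by
$$f(yv)={\rm sign}(\lambda\cdot v)\,y\qquad(y\in\bbc,\ v\in\{\pm1\}^n).$$
\end{Lemma}

\begin{proof}
Each line has a representative $v$ with $\lambda\cdot v>0$. If $L$ is long, then $v_i=1$ for some $i\in L$. So $S_L-yR_L=\prod_{i\in L}(x_i-y)$ vanishes at $x=yv$. Hence $fR_L=S_L$ and $f\in I^{-1}$.

If $f$ were in $B$, then ${\rm sign}(\lambda\cdot v)$ would be a linear function of $v$ with values $\pm1$, hence equal to some $v_i$. Then $\{i\}$ would be long and $\pol(\lambda)$ empty. So $f\notin B$, and (G1) applies.
\end{proof}

In the next lemma, $V$ is a complex vector space and $\calq$ is a space of quadratic forms on $V$ spanned by a regular sequence. Let $Y$ be the scheme that it defines. For $z\in V$, let $\partial_z$ be the derivative in the direction $z$. Note that the linear form $\partial_zq$ is also the differential of $q$ at $z$.

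\begin{Lemma}\label{split}
Let $z\in Y$, and suppose that the forms in $W=\partial_z\calq$ are zero in the local ring $\calo_{Y,z}$. Put $\calq'=\calq\cap(W)$ and $\calq''=\{q\in\calq\mid\partial_zq=0\}$.
\begin{enumerate}
\item[a)] One has $\calq=\calq'\oplus\calq''$. In particular $\dim\calq'=\dim W$.
\item[b)] Choose bases $(q_i')$ of $\calq'$ and $(w_k)$ of $W$, and write $q_i'=\sum_k m_{ik}w_k$. Then $\det(m_{ik})$ generates the annihilator of $W$ in $\bbc[V]/(\calq)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathfrak b=(W,\calq'')$, and choose $q_k\in\calq$ with $\partial_zq_k=w_k$. In $\calo_{V,z}$ we can write $w_i\equiv\sum_k\mu_{ik}q_k$ modulo $(\calq'')$. Taking differentials at $z$ shows that $\mu(z)$ is the identity matrix. Hence $q_k\in\mathfrak b\,\calo_{V,z}$.

Translation by $z$ fixes the generators of $\mathfrak b$ and sends $q_k$ to $q_k+w_k$. So $q_k\in\mathfrak b\,\calo_{V,0}$, and $q_k\in\mathfrak b$ by homogeneity. It follows that $\calq=\calq'+\calq''$.

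The ideal $\mathfrak b$ contains $(\calq)$ and has $\dim\calq$ generators. These therefore form a regular sequence, so $\calq'\cap\calq''=0$. Part b) follows from (G2).
\end{proof}

\section{The upper bound}\label{upper}

Let $M$ and $T$ be as in Theorem A. Put
$$d=n-3,\qquad r=\dim T,\qquad c=d-r .$$
The fixed set $M^T$ is non-empty since $\chi(M)\neq0$. Let $P$ be a component, of dimension $2d_P$. The action is effective, so the $d-d_P$ normal weights at $P$ span the dual of the Lie algebra of $T$. Hence
\begin{equation}\label{dP}
0\le d_P\le c .
\end{equation}
This proves Theorem A when $\ell(\lambda)\le3$. From now on we suppose that
$$c\le\ell(\lambda)-4$$
and we look for a contradiction.

Let $\lt$ be the complexified Lie algebra of $T$, with coordinates $t$. We use the usual facts about equivariant cohomology \cite{AP}. As $M$ has no odd cohomology, $H_T^*(M)$ is a free $\bbc[t]$-module and $H^*_T(M)/(t)=B/I$. Lift the classes $x_i$ to $H_T^*(M)$. They generate it over $\bbc[t]$ and satisfy quadratic relations $q_2,\dots,q_n$ with $q_i\equiv x_i^2-x_1^2$ modulo $(t)$. Let $\calq$ be the span of the $q_i$, and put
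$$\widetilde B=\bbc[x,t]/(\calq),\qquad Y={\rm Spec}\,\widetilde B\subset\bbc^n\times\lt .$$
The $q_i$ and the coordinates $t$ form a regular sequence. By freeness and Nakayama's lemma, the kernel of $\widetilde B\to H^*_T(M)$ is generated by lifts of the $R_L$. Therefore
\begin{equation}\label{low}
\widetilde B\to H_T^*(M)\ \hbox{ is injective in degrees }\le c+2 .
\end{equation}

Choose a circle $S\subset T$ with $M^S=M^T$, and let $\xi\in\lt$ be its generator. Let $C\subset\bbc^n$ be the scheme-theoretic fibre of $Y$ over $t=\xi$; it is a curve. By the localization theorem, setting $t=\xi$ in $H^*_T(M)$ gives $H^*(M^T)$. So $H^*(M^T)$ is the coordinate ring of a finite subscheme $Z\subset C$. This subscheme has one point $z_P$ for each component $P$, with local ring $H^*(P)$.

We first show that $C$ is a cone near each $z_P$, and that this cone is large compared with $P$.

\begin{Proposition}\label{cone}
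Let $P$ be a component of $M^T$, and translate $z_P$ to the origin. There is a graded quotient $B_P$ of $B$ such that $C$ and ${\rm Spec}\,B_P$ have the same local ring at the origin. The ring $B_P$ is a reduced complete intersection of dimension $1$, and
$$a(B_P)\ge d_P+1 .$$
\end{Proposition}

\begin{proof}
Change the lifts $x_i$ by linear forms in $t$, so that they restrict to zero at a point $p\in P$. Restriction to $p$ is then evaluation on $\{0\}\times\lt\subset Y$, and the $q_i$ have no term involving $t$ alone. For $\zeta\in\lt$, write $\partial_\zeta$ for $\partial_{(0,\zeta)}$. Then $\partial_\zeta q$ is a linear form in $x$ which depends linearly on $\zeta$. Let $W$ be the span of all these forms, for $\zeta\in\lt$ and $q\in\calq$.

\medskip\noindent\emph{Step 1: fixed submanifolds of small codimension.}
Choose $r$ independent normal weights at $P$, and let $\xi_1,\dots,\xi_r$ be the dual basis of $\lt$. Each $\xi_j$ is tangent to a circle $K_j\subset T$. Let $F_j$ be the component of $M^{K_j}$ containing $P$, and let $\Theta_j\in H^*_T(M)$ be its equivariant Thom class. Its restriction to $p$ is, up to sign,
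$$\Theta_j(0,t)=\prod_{\alpha(\xi_j)\ne0}\alpha(t),$$
where $\alpha$ runs over the normal weights at $P$, with multiplicity. At least $r-1$ weights vanish on $\xi_j$, so $\deg\Theta_j\le c+1$. By \eqref{low} we may regard $\Theta_j$ as an element of $\widetilde B$.

We have $H_T^*(F_j)=H^*_{T/K_j}(F_j)[s_j]$, where $s_j\in\lt^*$ satisfies $s_j(\xi_j)=1$. The classes $x_i|_{F_j}$ vanish at $p$, so they do not involve $s_j$. Hence the restriction $\bbc[x,t]\to H^*_T(F_j)$ intertwines $\partial_{\xi_j}$ with $d/ds_j$. It follows that the forms in $W_j=\partial_{\xi_j}\calq$ restrict to zero on $F_j$. Thus $\Theta_jW_j=0$ in $H_T^*(M)$, and by \eqref{low},
\begin{equation}\label{kill}
\Theta_jW_j=0\quad\hbox{in }\widetilde B .
\end{equation}

Since $\Theta_j(0,\xi_j)\neq0$, Lemma \ref{split} applies at $(0,\xi_j)$. It gives a splitting $\calq=\calq'_j\oplus\calq''_j$ and a matrix $m_j$, and \eqref{kill} shows that $\det m_j$ divides $\Theta_j$ in $\widetilde B$. Therefore
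\begin{equation}\label{div}
\Delta_j(t):=\det m_j(0,t)\quad\hbox{divides}\quad\prod_\alpha\alpha(t).
\end{equation}

\medskip\noindent\emph{Step 2: the dimension of $W$.}
No weight vanishes on $\xi$, so $\Theta_j(0,\xi)\ne0$ for all $j$. By \eqref{kill}, the space $W=\sum_j W_j$ is zero in $\calo_{Y,(0,\xi)}$. Taking differentials at $(0,\xi)$ gives $W=\partial_\xi\calq$. So Lemma \ref{split} applies at $(0,\xi)$ too, and gives $\calq=\calq'\oplus\calq''$ with $\calq'=\calq\cap(W)$.

Let $\Delta(t)$ be the determinant of $\partial_t:\calq'\to W$, in some bases. It is homogeneous of degree $w=\dim W$, and $\Delta(\xi)\neq0$.

For each $j$ we have $\calq'_j\subset\calq'$, hence $\calq'=\calq_j'\oplus(\calq'\cap\calq_j'')$. The map $\partial_t$ sends $\calq_j'$ to $W_j$ with matrix $m_j(0,t)$. On $\calq_j''$, it does not change when $t$ is translated along $\xi_j$. Thus
$$\Delta=\Delta_j\Delta_j',\qquad\hbox{with $\Delta_j'$ invariant under translation along $\xi_j$.}$$

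Let $\pi$ be an irreducible factor of $\Delta$. As the $\xi_j$ span $\lt$, there is a $j$ such that $\pi$ is not invariant along $\xi_j$. Then $\pi$ does not divide $\Delta_j'$, so it has the same multiplicity in $\Delta_j$ as in $\Delta$. By \eqref{div}, $\Delta$ divides $\prod_\alpha\alpha$. Hence
$$w\le d-d_P .$$

\medskip\noindent\emph{Step 3: the cone.}
Put $B_P=B/(W)$. We have $q_i\equiv x_i^2-x_1^2$ modulo $(W)$, and $W$ is zero in $\calo_{Y,(0,\xi)}$. So $C$ and ${\rm Spec}\,B_P$ have the same local ring at the origin.

The ideal $(W,\calq)=(W,\calq'')$ is generated by $w$ linear forms and $n-1-w$ quadrics, and $\dim B_P\le\dim B=1$. So $B_P$ is a complete intersection of dimension $1$, and
$$a(B_P)=n-2-w\ge d_P+1 .$$
It is generically reduced, being a quotient of $B$ of the same dimension. As it is Cohen--Macaulay, it is reduced.
\end{proof}

In particular, the components of $C$ through $z_P$ are lines $\{z_P+yv\mid y\in\bbc\}$ with $v\in\{\pm1\}^n$. We call them the \emph{lines at $P$}. Moreover $H^*(P)=B_P/J_P$ for a homogeneous ideal $J_P$. By Poincar\'e duality this quotient is Gorenstein, with $a$-invariant $d_P$.

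\begin{proof}[Proof of Theorem A]
We shall construct a relation of degree at most $c+2$. Let $R$ be the ring obtained from $\widetilde B$ by putting $t=s\xi$. Then $R/(s)=B$, and $R/(s-1)$ is the coordinate ring of $C$. Write $H^*_S(M)=R/J$. As in \eqref{low}, the ideal $J$ is zero in degrees $\le c+2$.

Both $R$ and $R/J$ are Gorenstein, with $a(R)=n-3$ and $a(R/J)=n-4$. By (G1), $J^{-1}/R$ is generated by an element $\varphi$ of degree $1$.

\medskip\noindent\emph{Step 1: $\varphi$ may be chosen to reduce to $f$ modulo $s$.}
Choose a homogeneous $g\in J$ which reduces to a power of $x_1$ modulo $s$. Then $s,g$ is a regular sequence, in either order. Since $J^{-1}\subset g^{-1}R$, we can reduce $\varphi$ to an element $\bar\varphi\in I^{-1}$.

Suppose that $\bar\varphi\in B$. After subtracting a linear form, we have $\varphi=s\varphi'$ with $\varphi'\in g^{-1}R$. As $s$ is regular modulo $g$, the inclusion $s\varphi'J\subset R$ implies $\varphi'J\subset R$. So $\varphi'$ is an element of $J^{-1}$ of degree $0$. It therefore lies in $R$, and so does $\varphi$, which is false.

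By Lemma \ref{f}, we can now rescale $\varphi$ and add a linear form so that $\bar\varphi=f$.

\medskip\noindent\emph{Step 2: $\varphi$ is affine on the lines at $P$.}
Put $s=1$ and view $\varphi$ as a rational function on $C$. It is regular outside $Z$. It is not regular at any $z_P$, since it generates $J^{-1}/R$.

By (G1) and Proposition \ref{cone}, the module $J_P^{-1}/B_P$ has a homogeneous generator $\varphi_P$ of positive degree. Near $z_P$ we can write $\varphi=u+u'\varphi_P$, with $u$ and $u'$ regular. So the restriction of $\varphi$ to each line at $P$ is regular at $z_P$. Its value there is a number $\varphi(P)$ which does not depend on the line.

If a line at $P$ contains another point $z_{P'}$, then it is also a line at $P'$. Hence $\varphi$ is a polynomial on each line at $P$. Its behaviour at infinity is given by $\bar\varphi=f$, so
\begin{equation}\label{affine}
\varphi(z_P+yv)=\varphi(P)\pm y .
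\end{equation}
Consequently, near $z_P$,
\begin{equation}\label{square}
(\varphi-\varphi(P))^2=(x_1-x_1(z_P))^2 .
\end{equation}

\medskip\noindent\emph{Step 3: completing the square.}
Let $u\in J$ be homogeneous. Then $\varphi^2u=\varphi\cdot(\varphi u)$ lies in $g^{-1}R$. By \eqref{square}, it is regular at every point of $C$, so it also lies in $R[s^{-1}]$. Since $s$ is regular modulo $g$, it lies in $R$. Thus $\varphi^2\in J^{-1}$, and there is a linear form $h\in R$ such that $\varphi^2-2h\varphi\in R$. The element
$$b=(\varphi-h)^2$$
belongs to $R$ and has degree $2$.

By \eqref{square}, the function $(h-\varphi(P))\varphi$ is regular at $z_P$. As $\varphi$ is not, we get $h(z_P)=\varphi(P)$. By \eqref{affine}, $b$ is then a constant multiple of $y^2$ on each line at $P$. Since $B_P$ is reduced, $b$ is homogeneous of degree $2$ in $B_P$. So the image of $b$ in $H^*(P)$ is homogeneous of degree $2$.

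Let $k=\lfloor c/2\rfloor+1$. By \eqref{dP}, $b^k$ has zero image in every $H^*(P)$. The localization theorem gives $b^k\in J$. As $2k\le c+2$, it follows that $b^k=0$ in $R$. Modulo $s$, this says that $(f-\bar h)^{2k}=0$. But $B$ is reduced and $f\notin B$. This is the required contradiction.
\end{proof}

\section{Bending tori attaining the bound}\label{random}

In this section $\lambda_1,\dots,\lambda_n$ are independent and uniform on $[0,1]$. \emph{Almost always} means with probability tending to $1$ as $n\to\infty$, and the symbol $o(\cdot)$ is understood in probability.

Put $\theta=1/\sqrt2$ and $\ell=\ell(\lambda)$. Call the $\ell$ longest edges \emph{bins} and the others \emph{items}. By the law of large numbers, $\ell=(1-\theta+o(1))n$, and the shortest bin has length $\theta+o(1)$. In view of \eqref{HT} and Theorem A, Theorem B follows from the next statement.

\begin{Proposition}\label{pack}
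Almost always, the items can be distributed among the bins so that each bin is longer than the sum of its items. Hence $N(\lambda)=\ell(\lambda)$ almost always.
\end{Proposition}

Let $\sigma>0$ be the total length of the bins minus that of the items. Since $\sigma\le2$, nearly all the bins have to be filled very precisely.

\begin{Lemma}\label{slack}
For $0<\tau<1$, the probability that $\sigma<\tau$ is at most $6\tau+o(1)$.
\end{Lemma}

\begin{proof}
Let $D_k$ be the total length of the $k$ longest edges minus that of the others, so that $\sigma=D_\ell$. Fix $\lambda_2,\dots,\lambda_n$. As a function of $\lambda_1$, $D_k$ has slope $-1$ up to some point and slope $+1$ after it. So the set where $0<D_k<\tau$ has measure at most $2\tau$, and it is empty unless $-1<D_k(0)<2$.

Almost always, $\ell\le n/3$ and at least $n/3$ of the fixed lengths exceed $1/2$. In that case $D_k(0)-D_{k-1}(0)>1$ for $k\le n/3$, so at most three values of $k$ contribute.
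\end{proof}

We use the following result of Kahn \cite[Theorem 1.2]{Kah}. For all $k$ and $\gamma>0$, there is $\kappa>0$ with this property. Give positive weights to finitely many sets of size at most $k$. Suppose that the sets containing any one point have total weight at most $1$, and that those containing any two points have total weight less than $\kappa$. Then there is a disjoint subfamily whose cardinality is at least $1-\gamma$ times the total weight.

\begin{Lemma}\label{head}
Let $m\ge2$, and let $I_0,\dots,I_m\subset[0,1]$ be disjoint open intervals of the same length $w$. Suppose that the midpoint of $I_0$ is the sum of the other midpoints. Then there are $(w-o(1))n$ disjoint sets of edges $\{e_0,\dots,e_m\}$ with $\lambda_{e_i}\in I_i$ and
\begin{equation}\label{tight}
0<\lambda_{e_0}-\sum_{i=1}^m\lambda_{e_i}<\delta:=n^{-3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
It is well known that there are $m+1$ uniform random variables on $[0,1]$ with constant sum. Indeed, one can use pairs $(U,1-U)$ and at most one triple $(U,U+\frac12,-2U)$, read modulo $1$. So there is a measure of mass $w$ on $\bbr^m$ whose images under $u_1,\dots,u_m$ and $u_0:=\sum u_i$ are the Lebesgue measures on $I_1,\dots,I_m$ and $I_0$.

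Fix $\gamma>0$. Restrict this measure to a large compact subset of $\Omega=\{u_i\in I_i,\ 0\le i\le m\}$ and convolve it with a narrow bump function. We get a smooth density $\psi\ge0$, compactly supported in $\Omega$, with $\int\psi\ge w-\gamma$. Its images under $u_0,\dots,u_m$ have densities at most $1$.

Give a tuple of distinct edges satisfying \eqref{tight} the weight
$$\psi(\lambda_{e_1},\dots,\lambda_{e_m})\,/\,(n^m\delta).$$
For large $n$, tuples of positive weight satisfy $\lambda_{e_i}\in I_i$ for all $i$.

Let $d_e$ be the total weight of the tuples containing the edge $e$. Conditionally on $\lambda_e$, its mean is at most $1$. To bound its variance, note that two tuples with different underlying sets each have a private edge, whose length must lie in an interval of length $\delta$. So the product of their weights has mean $O(n^{-2m})$. For the same underlying set, the mean is $O(n^{-2m}\delta^{-1})$. Hence the conditional variance of $d_e$ is
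$$O(n^{-1}+n^{-m}\delta^{-1})=O(n^{-1/2}).$$
In the same way, the total weight has mean $(1+o(1))\,n\int\psi$ and variance $O(n)$.

Discard the tuples containing an edge with $d_e>1+\gamma$. By the variance bound, this loses weight $o(n)$. Divide the remaining weights by $1+\gamma$.

Since $n^4\delta^3\to0$, almost always no interval of length $\delta$ contains four of the $\lambda_i$. Then any two edges lie in $O(n^{m-2})$ tuples, of total weight $O(n^{-1/2})$. Kahn's theorem now applies, and $\gamma$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pack}]
By Lemma \ref{slack}, it is enough to fix $\tau\in(0,1)$ and to construct the distribution, almost always, on the event $\sigma\ge\tau$. The \emph{room} in a bin is its length minus that of the items already placed in it.

\medskip\noindent\emph{Step 1: the large items.}
Suppose that $0<\alpha\le\beta$ and $\alpha^2+\beta^2=1$. Put
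$$m=\lfloor2\beta/\alpha\rfloor,\quad w=\frac{2(m\alpha-\beta)}{m^2+1},\quad\alpha'=\alpha-mw,\quad\beta'=\beta+w .$$
Then $m\ge2$ and $\frac43\beta<m\alpha\le2\beta$, which gives $0<\alpha'<\frac35\alpha$. Cut $(\alpha',\alpha)$ into $m$ intervals of length $w$. By the choice of $w$, their midpoints add up to the midpoint of $(\beta,\beta')$. So Lemma \ref{head} applies to these intervals. The same identity shows that $\alpha'^2+\beta'^2=1$.

Start from $\alpha=\beta=\theta$, and repeat this finitely many times, until
$$\alpha\le10^{-5}\qquad\hbox{and}\qquad60\alpha^2<\tau/2 .$$
We obtain disjoint sets satisfying \eqref{tight} which cover all but $o(n)$ of the edges with length in $(\alpha,\beta)$. Discard the $o(n)$ sets in which $e_0$ is an item or some other $e_i$ is a bin. Each remaining set is a bin filled with items, and we declare it closed. The total room in these bins is at most $n\delta=o(1)$.

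There remain $o(n)$ unplaced items longer than $\alpha$. Put them in distinct bins longer than $\beta$, of which there are $(1-\beta+o(1))n$. Almost always, we are then in the following situation:
\begin{itemize}
\item there are at most $2\alpha^2n$ open bins, each with room more than $1/5$;
\item the unplaced items are the edges shorter than $\alpha$;
\item the total room in the open bins exceeds the total length of these items by at least $\tau/2$.
\end{itemize}

\medskip\noindent\emph{Step 2: the small items.}
Put $\eta=10/n$, and call the intervals $[i\eta,(i+1)\eta)$ \emph{cells}. A cell contains none of the $\lambda_e$ with probability at most $e^{-10}$. Apply Chebyshev's inequality at the points $y=(2/3)^j$. This shows that, almost always, for all $y\in[n^{-3/4},1]$, the interval $[0,y]$ contains at most $2yn$ of the $\lambda_e$ and at most $10^{-4}yn$ empty cells.

Keep one open bin in reserve, and treat the others in turn. At each moment, let $x$ be the length of the longest unplaced item and let $\rho$ be the room in the current bin. If no item is left, we are done. If $x<n^{-2/3}$ at some moment, the unplaced items have total length at most $2n^{-1/3}$. We then put them in the reserve bin and we are done.

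Otherwise, keep placing the longest unplaced item in the current bin as long as $\rho>3x/2$. When this stops, we have $x/2<\rho\le3x/2$. We now close the bin with two more items, taken from cells $i<j$ contained in $[\rho/3,2\rho/3]$ with
$$i+j=\lfloor\rho/\eta\rfloor-2 .$$
This leaves a room in $(0,3\eta)$.

We must check that such items are available. For large $n$, there are at least $\rho n/70$ such pairs of cells, and they are disjoint. At most $10^{-4}\rho n$ of these cells were empty at the start. An item in one of them is shorter than $x$, so it can only have been used to close an earlier bin. When such a bin was closed, its room was at most $2\rho$, so all the unplaced items were shorter than $4\rho$. Every bin closed later received more than $1/10$ in items shorter than $4\rho$, and these items have total length at most $32\rho^2n$. Hence at most $1+320\rho^2n$ earlier bins have used the cells in question. Since $\rho\le3\alpha/2$, we have, for large $n$,
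$$10^{-4}\rho n+2(1+320\rho^2n)<\rho n/70 .$$
So in some pair, both cells still contain an unplaced item.

The total room left in the bins closed in this step is less than $3\eta\cdot2\alpha^2n=60\alpha^2<\tau/2$. Therefore, once they are all closed, the remaining items fit in the reserve bin.
\end{proof}

\section{Examples}\label{ex}

\begin{ccote}\label{near}
\emph{Nearly regular polygons.} Let $n=2m+1\ge5$. Suppose that all the lengths lie in $[1,1+1/m)$, and that no length occurs more than $m+1$ times. The long subsets are those with more than $m$ elements, so $\ell(\lambda)=m+1$. Order the edges by length. The pairs $\{i,i+m+1\}$, for $1\le i\le m$, are lopsided, so $N(\lambda)=m+1$. Therefore
$$\rb=\rh=\rd=m .$$
The manifold has dimension $4m-4$, so its largest tori have only about half the dimension of a toric action.
\end{ccote}

\begin{ccote}
\emph{Sharpness.} Add very short edges to the polygon of \ref{near}. This changes neither $\ell(\lambda)$ nor $N(\lambda)$. So a bending torus attains the bound of Theorem A for every pair $(n,\ell)$ with $3\le\ell\le(n+1)/2$. Larger values of $\ell$ do not occur.
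\end{ccote}

\begin{ccote}
\emph{Regular polygons.} The diffeomorphism type of $\pol(\lambda)$ depends only on the family of long subsets \cite[\S 2]{HK1}. By \ref{near}, the regular $(2m+1)$-gon space therefore has $\rd=m$, for all $m\ge2$.

More generally, if $\ell(\lambda)\ge4$, then Theorem A shows that $\pol(\lambda)$ does not have the rational cohomology ring of a toric manifold. In \cite[6.9]{HR}, all generic heptagon spaces but three are shown to be diffeomorphic to toric manifolds, and the question is raised for those three. The answer is negative for the regular heptagon. Theorem A does not decide the other two.
\end{ccote}

\begin{ccote}\label{gap}
\emph{Arbitrary lengths.} Formula \eqref{HT}, Theorem A and Lemma \ref{Nl} give, for every $\lambda$ with $N(\lambda)\ge3$,
$$\frac{N(\lambda)-5}{2}\ \le\ n-3-\rh(\lambda)\ \le\ N(\lambda)-3 .$$
So a family of polygon spaces carries Hamiltonian torus actions of bounded complexity $n-3-\dim T$ if and only if it carries bending actions of bounded complexity.

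When $N(\lambda)>\max\{3,\ell(\lambda)\}$, our results do not decide whether $\rh=\rb$. A proof of this equality for all $\lambda$ would have to use the symplectic form: the regular pentagon space has $\rd=2$, while $\rh=0$ by \cite{HK2}.
\end{ccote}

\begin{thebibliography}{KuM}
\small

\bibitem[AP]{AP} Allday, C. \& Puppe, V. \emph{Cohomological methods in transformation groups.} Cambridge University Press (1993).

\bibitem[BH]{BH} Bruns, W. \& Herzog, J. \emph{Cohen--Macaulay rings.} Revised edition, Cambridge University Press (1998).

\bibitem[HK1]{HK1} Hausmann, J-C. \& Knutson, A. The cohomology ring of polygon spaces. \emph{Ann. Inst. Fourier} {\bf 48} (1998), 281--321.

\bibitem[HK2]{HK2} Hausmann, J-C. \& Knutson, A. A limit of toric symplectic forms that has no periodic Hamiltonians. \emph{Geom. Funct. Anal.} {\bf 10} (2000), 556--562.

\bibitem[HR]{HR} Hausmann, J-C. \& Rodriguez, E. The space of clouds in Euclidean space. \emph{Experiment. Math.} {\bf 13} (2004), 31--47; arXiv:math/0207107.

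\bibitem[HT]{HT} Hausmann, J-C. \& Tolman, S. Maximal Hamiltonian tori for polygon spaces. \emph{Ann. Inst. Fourier} {\bf 53} (2003), 1925--1939.

\bibitem[Kah]{Kah} Kahn, J. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms} {\bf 8} (1996), 149--157.

\bibitem[KM]{KM} Kapovich, M. \& Millson, J. The symplectic geometry of polygons in Euclidean space. \emph{J. Differential Geom.} {\bf 44} (1996), 479--513.

\bibitem[Kl]{Kl} Klyachko, A. Spatial polygons and stable configurations of points in the projective line. In \emph{Algebraic geometry and its applications (Yaroslavl, 1992)}, Vieweg (1994), 67--84.

\bibitem[KuM]{KuM} Kustin, A. \& Miller, M. Constructing big Gorenstein ideals from small ones. \emph{J. Algebra} {\bf 85} (1983), 303--322.

\bibitem[PR]{PR} Papadakis, S. \& Reid, M. Kustin--Miller unprojection without complexes. \emph{J. Algebraic Geom.} {\bf 13} (2004), 563--577.

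\bibitem[Pu]{Pu} Puppe, V. Cohomology of fixed point sets and deformation of algebras. \emph{Manuscripta Math.} {\bf 23} (1978), 343--354.

\end{thebibliography}
\end{document}
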